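\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\DD}{\mathrm{DD}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\vc}[1]{\mathbf{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{construction}{Construction}

\begin{document}
\title{Distinct Difference Configurations:\\ Complete Multihop Coverage of Optimal Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A distinct difference configuration is a finite subset of $\bZ^2$ in
which no non-zero vector occurs twice as a difference. It has complete
$k$-hop coverage of a region if every grid point of the region is a sum
of at most $k$ of its differences. Blackburn, Etzion, Martin and
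Paterson constructed configurations of $m$ points with complete two-hop
coverage of a rectangle of area about $4m^2$. They asked about larger
rectangles, about circles, and about $k\geq3$.

We answer all three questions. For every $k\geq2$ and all large $m$, the
largest square or circle that can be covered has area
$\Theta(m^{2k}/k!^2)$, where the implied constants do not depend on $k$.
In particular, two hops can cover an area of order $m^4$. We also improve
the upper and lower bounds on the least diameter of a configuration with
maximal $k$-hop coverage.
\end{abstract}

\section{Introduction}

A set $D$ of $m$ dots in the square grid $\bZ^2$ is a \emph{distinct
difference configuration}, or a $\DD(m)$, if its $m(m-1)$ ordered pairs
of distinct dots have pairwise different differences. An example is
$\{(0,0),(1,0),(0,2)\}$. A $\DD(m)$ of Euclidean diameter at most $r$ is
called a $\DD(m,r)$.

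For a non-empty subset $X$ of an abelian group, write $\Delta(X)=X-X$,
and let $\Delta_k(X)$ be the set of sums of $k$ elements of $\Delta(X)$.
Since $0\in\Delta(X)$, shorter sums are included. We say that $D$ has
\emph{complete $k$-hop coverage} of a region $R\subseteq\bR^2$ if
$R\cap\bZ^2\subseteq\Delta_k(D)$. Our subject is how large $R$ can be.

\subsection{Key Predistribution and Coverage}

The question comes from a key predistribution scheme for sensor nodes on
a grid~\cite{ICITS}. Each translate of $D$ has its own key, held by the
nodes in that translate. A node therefore stores $m$ keys, two nodes
share at most one key, and the nodes that can be reached securely from
the origin in at most $k$ hops are those in $\Delta_k(D)$. Complete
coverage guarantees a short secure path to every nearby node. One may
instead ask that $|\Delta_k(D)|$ be as large as is possible for $m$ dots.
This is \emph{maximal $k$-hop coverage}, and $r(k,m)$ denotes the least
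$r$ for which a $\DD(m,r)$ achieves it.

\subsection{Earlier Work}

Blackburn, Etzion, Martin and Paterson~\cite{BEMP} constructed, for each
prime $p\geq5$, a $\DD(p+2)$ with complete two-hop coverage of a
$(2p-3)\times(2p-1)$ rectangle. They left open whether significantly
larger rectangles can be covered, how well one can do for circles, and
whether there are good constructions for $k\geq3$. Distinct difference
configurations have since been studied in other groups~\cite{Stewart},
but we know of no progress on these questions.

They also proved that, for fixed $k\geq2$, the ratio $r(k,m)/m^k$ lies
asymptotically between $1/(\sqrt\pi\,k\cdot k!)$ and $\frac12(16/\pi)^k$.
Later work on $B_h$ sequences improves both constants. Splitting the
terms of a Bose--Chowla sequence~\cite{BC} into two digits gives the upper
bound $\sqrt2$; see~\cite{Cilleruelo,EMRS}. The results of Rackham and
\v{S}arka~\cite{RS} give the lower bounds $1/(k\cdot k!)$ and, for large
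$k$, $(1+\epsilon_k)^{-k}/(\sqrt{2\pi k}\,k!)$ with $\epsilon_k\to0$.

If we drop the distinct difference condition and use sums in place of
differences, complete coverage becomes the classical problem of additive
bases of fixed order. Bevan, Erskine and Lewis~\cite{BEL} enlarge a small
basis by means of arithmetic progressions, and a general blow-up of a
small basis appears in~\cite{Planks}. The recent
preprint~\cite{Deletion}, which credits Davis with a solution for two
summands, treats the leading coefficient for bases of cyclic groups.
Theorem~\ref{thm:group} below is a counterpart for sums of differences,
with a constant that we do not optimise. We prove it directly, and make
no claim about the problem for ordinary sums.

\subsection{Contributions}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\Omega$ be the unit ball of a norm on $\bR^2$, and let $\epsilon>0$.
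There is a constant $C$, depending only on $\Omega$ and $\epsilon$, with
the following property. For every $k\geq2$ and all sufficiently large
$\rho$ there is a $\DD(m)$ with complete $k$-hop coverage of $\rho\Omega$
such that
\[
m^k\leq C\,k!\,\rho .
\]
Its diameter in the given norm is at most $(1+\epsilon)\rho$ if $k=2$,
and at most $(\frac12+\epsilon)\rho$ if $k\geq3$.
\end{theorem}

Here the threshold for $\rho$ may depend on $k$. Counting pairs of
multisets gives
\begin{equation}\label{eq:count}
|\Delta_k(D)|\leq\binom{m+k-1}{k}^2=(1+o(1))\frac{m^{2k}}{k!^2},
\end{equation}
so the bound on $m$ is best possible, in both $\rho$ and $k$, apart from
the value of $C$. For $k=2$ the area covered rises from order $m^2$ to
order $m^4$, and the configuration is still about half as wide as the
region, as in~\cite{BEMP}. For $k\geq3$ we obtain a $\DD(m,r)$ with
$m=O(r^{1/k})$ that reaches every node within distance $r$. Since the norm
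is arbitrary, a linear change of coordinates gives the same results in
the hexagonal grid.

Section~\ref{sec:adding} contains a preliminary lemma.
Section~\ref{sec:two} deals with two hops. Section~\ref{sec:groups}
constructs efficient coverings without regard to distinct differences.
Section~\ref{sec:complete} combines the two constructions to prove
Theorem~\ref{thm:main}, and shows that a square cannot attain the
constant in~\eqref{eq:count}. Section~\ref{sec:maximal} improves the
bounds on $r(k,m)$.

\section{Adding Dots to a Configuration}\label{sec:adding}

We write $Q(n)=\{\vc x\in\bZ^2:\|\vc x\|_\infty\leq n\}$ and
$\vc e=(1,0)$. For a number $a$ and a set $X$, the notation $aX$ means
the dilate of $X$. Vectors are rounded coordinatewise.

It is convenient to work with labelled dots, whose positions might
coincide. A \emph{relation} is an equation
$\vc x_1+\vc x_2=\vc x_3+\vc x_4$ between dots in which no label occurs on
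both sides; a label may occur twice on one side. A family of dots is a
distinct difference configuration exactly when it has no relation. The
second part of the next lemma is a standard step in constructing perfect
difference sets; compare~\cite{CN}.

\begin{lemma}\label{lem:add}
Let $D$ be a $\DD(m)$ with $m\geq1$.
\begin{enumerate}
\item[(i)] The set $D\cup\{\vc g\}$ is a $\DD(m+1)$ for all but at most
$2m^3$ points $\vc g\in\bZ^2$.
\item[(ii)] If $\vc v\in\bZ^2\setminus\Delta(D)$, then
$D\cup\{\vc g,\vc g+\vc v\}$ is a $\DD(m+2)$ for all but at most $7m^3$
points $\vc g\in\bZ^2$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
A relation with different numbers of new dots on its two sides determines
$\vc g$. This excludes at most $m^3+m^2$ points in (i), and at most
$2m^3+3m^2+2m$ points in (ii). Any other relation involving a new dot has
the form $\vc g+\vc x=\vc g+\vc v+\vc x'$ or $2\vc g=2(\vc g+\vc v)$. Both
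are impossible when $\vc v\notin\Delta(D)$.
\end{IEEEproof}

\section{A $\DD(m)$ with Complete Two-Hop Coverage of Large Squares}
\label{sec:two}

One of our two hops will come from a Singer difference set on a
horizontal line. This hop supplies any required displacement, but only
modulo some integer $N$. The other hop must therefore be available in two
versions, $\vc w$ and $\vc w+N\vc e$. Using two translates of one set of
dots would repeat many differences. We use the parallelogram law instead,
to obtain the two versions from different pairs of parabolas.

\subsection{Parabolic Arcs}

\begin{construction}\label{con:arcs}
Let $\vc t_1,\dots,\vc t_s\in\bZ^2$, let $q\geq2s$ be even, and let
$\theta_1,\dots,\theta_s$ be integers in $[81q^2,82q^2)$. Choose a prime
$p$ with $10q\leq p\leq20q$, and put $N=p^2+p+1$. By Singer's
theorem~\cite{Singer} there is a set $S$ of $p+1$ integers in $[0,N)$
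whose differences represent each non-zero residue modulo $N$ exactly
once. For $1\leq i\leq s$ put $b_i=q+2i$ and
\[
(a_{i1},a_{i2},a_{i3},a_{i4})=(2b_i+1,\;b_i,\;3b_i+1,\;b_i+1).
\]
Let $\kappa_1=\kappa_2=2$ and $\kappa_3=\kappa_4=1$. Define the \emph{arcs}
\[
A_{ij}=\{P_{ij}(x):x\in\bZ,\ |x|\leq8q\},\qquad
P_{ij}(x)=\kappa_j\,(x^2,\,a_{ij}x).
\]
With $\vc c_i=\vc t_i-\theta_i\vc e$, the \emph{clusters} are
$Z_0=S\times\{0\}$ and
\[
Z_i=(A_{i1}+\vc c_i)\cup(-A_{i2}),\qquad
Z_i'=(A_{i3}+\vc c_i+N\vc e)\cup(-A_{i4}),
\]
regarded as families of labelled dots. Let $\mathcal V$ be the union of
the difference sets of the $2s+1$ clusters.
\end{construction}

\begin{lemma}\label{lem:cover}
If $x$ and $y$ are integers with $|x|,|y|\leq q^2$, then
$\vc t_i+(x,2y)\in\mathcal V+\mathcal V$ for every $i$.
\end{lemma}
\begin{IEEEproof}
Since $a_{i1}\equiv1\bmod b_i$, we may write $y=a_{i1}u+a_{i2}v$ with
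$0\leq u<b_i\leq2q$. Then $|v|\leq q+a_{i1}\leq6q$. As
$a_{i3}=a_{i1}+a_{i2}$ and $a_{i4}=a_{i1}-a_{i2}$, we have
\[
P_{i1}(u)+P_{i2}(v)=(2u^2+2v^2,\,2y)=P_{i3}(u+v)+P_{i4}(u-v).
\]
So $\vc w=\vc c_i+(2u^2+2v^2,2y)$ lies in $\Delta(Z_i)$, and
$\vc w+N\vc e$ lies in $\Delta(Z_i')$. Now
$\vc t_i+(x,2y)=\vc w+\xi\vc e$, where $\xi=x+\theta_i-2u^2-2v^2$
satisfies $0\leq\xi\leq83q^2<N$. One of $\xi\vc e$ and $(\xi-N)\vc e$ lies
in $\Delta(Z_0)$, and the lemma follows.
\end{IEEEproof}

Consider all ordered pairs of differently labelled dots that lie in a
common cluster. A \emph{clash} consists of two such pairs, from the same
cluster or from different clusters, that have the same difference. In
the rest of this section, implied constants depend only on $s$.

\begin{lemma}\label{lem:clash}
The integers $\theta_i$ can be chosen so that there are $O(1)$ clashes.
\end{lemma}
\begin{IEEEproof}
Each multiplier $a_{ij}$ has the form $n(q+\omega)$, with $n\in\{1,2,3\}$
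and $\omega\in\{2i+\frac12,2i,2i+\frac13,2i+1\}$. The $4s$ values of
$\omega$ are distinct. For the multipliers $a=n(q+\omega)$ and
$a'=n'(q+\omega')$ of two different arcs, $n'a-na'$ is therefore a
non-zero integer of size $O(1)$. Hence $\gcd(a,a')=O(1)$.

Call a difference within one arc a \emph{chord}. The chord
$P_{ij}(x)-P_{ij}(y)$ equals $\kappa_jd\,(\sigma,a_{ij})$, where
$d=x-y\neq0$ and $\sigma=x+y$. So the chords of one arc are distinct. If
$\kappa d\,(\sigma,a)=\kappa'd'(\sigma',a')$ for two different arcs, then
$\kappa da=\kappa'd'a'$ and $\sigma a'=\sigma'a$. Thus $a/\gcd(a,a')$,
which has order $q$, divides both $\kappa'd'$ and $\sigma$. This leaves
$O(1)$ choices for $d'$ and $\sigma$, and these determine $d$ and
$\sigma'$. The non-zero differences of $Z_0$ are distinct and horizontal,
while no chord is horizontal. So chords and $Z_0$ give $O(1)$ clashes
among themselves.

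The remaining differences are the \emph{cross differences}
\[
\pm\bigl(P_{i1}(x)+P_{i2}(y)+\vc c_i\bigr),\qquad
\pm\bigl(P_{i3}(x)+P_{i4}(y)+\vc c_i+N\vc e\bigr).
\]
Suppose that two cross differences with the same index $i$ and the same
sign clash. The two coordinates of any $P_{ij}(x)$ have an even sum, and
$N$ is odd, so both differences come from the same cluster. Rearranging
then gives equal chords of two different arcs. So there are $O(1)$ such
clashes.

Finally, choose the $\theta_i$ independently and uniformly. Second
coordinates do not depend on this choice. By the bound on greatest common
divisors, only $O(1)$ cross differences, counted with multiplicity, have
any given second coordinate. There are $O(q^2)$ differences in all, so
there are $O(q^2)$ potential clashes involving a cross difference. Each
one not yet considered imposes a non-trivial linear equation on the
$\theta_i$, and so has probability at most $q^{-2}$. The expected number
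of clashes is thus $O(1)$.
\end{IEEEproof}

\subsection{Construction of the $\DD(m)$}

\begin{theorem}\label{thm:two}
There are an absolute constant $C_0$ and constants $C(t)$ with the
following property. Let $T\subseteq\bZ^2$ with $1\leq|T|\leq t$, and let
$n$ be sufficiently large in terms of $t$. Then there is a distinct
difference configuration $D$ with at most $C(t)\sqrt n$ dots such that
$T+Q(n)\subseteq\Delta_2(D)$. Every dot is within $\ell_\infty$-distance
$C_0n$ of $\{\vc 0\}\cup\frac12T\cup(-\frac12T)$.
\end{theorem}
\begin{IEEEproof}
Let $\vc t_1,\dots,\vc t_s$ be the points of $T\cup(T+(0,1))$, and let $q$
be the least positive even integer with $q^2\geq n$. Apply
Construction~\ref{con:arcs}, with the $\theta_i$ given by
Lemma~\ref{lem:clash}. By Lemma~\ref{lem:cover}, the required coverage
holds for any $D$ with $\mathcal V\subseteq\Delta(D)$.

Translate $Z_i$ and $Z_i'$ by $-\lfloor\vc t_i/2\rfloor$ for $i\geq1$.
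Then translate each cluster by an independent, uniformly chosen element
of $Q(q^2)$. There are $O(q)$ dots in total. A relation whose two sides
use the same multiset of clusters can be rearranged into a clash, so there
are $O(1)$ of these. Each of the other $O(q^4)$ possible relations depends
non-trivially on one of the random translations, and holds with
probability at most $q^{-4}$. We may therefore fix translations for which
there are $O(1)$ relations. Deleting one dot from each relation leaves a
distinct difference configuration.

The deletions lose only $O(q)$ vectors of $\mathcal V$, and we restore
these one at a time. If $\vc v\in\mathcal V$ is not a difference of the
current configuration, use Lemma~\ref{lem:add}(ii) to add dots $\vc g$ and
$\vc g+\vc v$ with $\vc g\in-\lfloor\vc v/2\rfloor+Q(q^2)$. There are more
than $q^4$ candidates, and only $O(q^3)$ are excluded. We end with a
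configuration $D$ of $O(q)$ dots such that
$\mathcal V\subseteq\Delta(D)$.

The points of the arcs, and the numbers $N$ and $\theta_i$, are bounded by
an absolute constant times $q^2$. So every vector of $\mathcal V$ is
within such a distance of $\vc 0$ or of some $\pm\vc t_i$, and every dot
is within such a distance of $\vc 0$ or of some $\pm\vc t_i/2$.
\end{IEEEproof}

\section{Efficient Coverings by Sums of Differences}\label{sec:groups}

In this section differences may repeat. Our aim is to come within an
absolute constant of~\eqref{eq:count}. We first produce a group in which
each element has many representations, arranged in a special way. We then
enlarge the group so that these representations cover different elements.
Throughout, $h\geq2$ is fixed, and implied constants may depend on $h$.

\subsection{A Sum That Identifies One Summand}

\begin{lemma}\label{lem:leader}
Let $q$ be a large power of $2$. There exist an elementary abelian
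$2$-group $H_0$ of order $q^{h^2q^2}$, a function $\phi:H_0\to\bZ$, and a
finitely supported random pair $(x,\tau)\in H_0\times\bZ$ with the
following property. For $h$ independent copies $(x_i,\tau_i)$ and every
$z\in H_0$,
\[
\Pr\Bigl[\,\sum_ix_i=z,\ \text{the $\tau_i$ are distinct},\
\min_i\tau_i=\phi(z)\Bigr]\geq\frac{1-O(1/q)}{|H_0|}.
\]
\end{lemma}
\begin{IEEEproof}
Let $\cH$ be the additive group of $h\times h$ Hermitian matrices over
$\bF_{q^2}$. It has order $q^{h^2}$. We use two standard
facts~\cite{CH}: the action $M\mapsto AMA^*$ of $\mathrm{GL}_h(q^2)$ is
transitive on the matrices of each rank, and the number of matrices of
rank $r$ is
\[
\genfrac{[}{]}{0pt}{}{h}{r}_{q^2}\,q^{r(r-1)/2}
\prod_{i=1}^r\bigl(q^i+(-1)^i\bigr).
\]
So the proportion of matrices of rank $h-c$ is
$\eta_c=q^{-c^2}(1+O(1/q))$. Summing over $c\geq1$ gives
$\eta_0=1-1/q+O(q^{-2})$.

Let $u$ be a column vector that is zero with probability $q^{-2}$, and is
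otherwise uniform in $\bF_{q^2}^h$. Then $h$ independent copies of $u$ are
linearly independent with probability $\xi=1-O(q^{-2})$. Given that
$u_1,\dots,u_r$ are linearly independent, $\sum_{i\leq r}u_iu_i^*$ is
uniform on the matrices of rank $r$. Define $\theta>0$ by
$\theta^h=\eta_0/\xi$, so that $1-\theta=(1+O(1/q))/(hq)$. For
non-singular $M\in\cH$ we have
\begin{equation}\label{eq:nonsing}
\Pr\Bigl[\,\sum_{i=1}^hu_iu_i^*=M\Bigr]\geq\frac{\xi}{\eta_0|\cH|}
=\frac{\theta^{-h}}{|\cH|}.
\end{equation}
If $M$ has rank $h-c$ with $c\geq1$, consider the event that the first
$c-1$ vectors are zero and the next $h-c$ are linearly independent. Since
$c^2-2(c-1)\geq1$, we obtain
\begin{equation}\label{eq:sing}
\Pr\Bigl[\,\sum_{i=1}^{h-1}u_iu_i^*=M\Bigr]\geq
\frac{q^{-2(c-1)}\xi}{\eta_c|\cH|}\geq(1-O(1/q))\frac{q}{|\cH|}.
\end{equation}

Put $B=q^2$ and $H_0=\cH^B$. Let $\phi(z)$ be the index of the first
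singular block of $z$, or $B+1$ if there is none. With probability
$1-1/q$ let $\tau=\min(g,2B)$, where $g$ is a positive integer with
$\Pr[g>j]=\theta^j$. Otherwise let $\tau$ be uniform in
$\{B+1,\dots,B+h\}$. Given $\tau$, choose the blocks of $x$ independently:
block $j$ is a copy of $uu^*$ if $j<\tau$, is zero if $j=\tau$, and is
uniform in $\cH$ if $j>\tau$.

Suppose that $\phi(z)=j\leq B$. With probability $1-O(1/q)$ all the
$\tau_i$ are chosen by the first rule. They are then all at least $j$ with
probability $\theta^{h(j-1)}$. Given this, exactly one equals $j$ with
probability $h(1-\theta)\theta^{h-1}$, and the others are then distinct
with probability $1-O(1/q)$. So the $\tau_i$ are distinct and have minimum
$j$ with probability at least
\[
(1-O(1/q))\,\theta^{h(j-1)}/q .
\]
Given such $\tau_i$, the blocks of $\sum x_i$ are independent. Those
before block $j$ obey~\eqref{eq:nonsing}, block $j$ obeys~\eqref{eq:sing},
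and the later ones are uniform. Multiplying the probabilities gives the
required bound.

Suppose that $\phi(z)=B+1$. We have $\tau_i=B+i$ for all $i$ with
probability at least $(hq)^{-h}$. By~\eqref{eq:nonsing}, the probability
in the lemma is at least $(hq)^{-h}\theta^{-hB}/|H_0|$. This exceeds
$1/|H_0|$, because $\theta^{-hB}=e^{q+O(1)}$.
\end{IEEEproof}

\subsection{Matchings of Representations}

Property (c) below says that our representations form induced matchings.
For dense graphs with such a structure, see~\cite{AMS}. The proof uses
Janson's inequality and the method of maximal disjoint
families~\cite[Ch.~8]{AS}. The inequality is as follows. Select the
elements of a finite set independently, and let $w(I)$ be the probability
that all of a subset $I$ is selected. Then the probability that no member
of a given family of subsets is selected is at most
$\exp(-\sum w(I)+\sum w(I\cup J))$. The first sum is over members, and the
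second is over pairs of distinct members that intersect.

\begin{lemma}\label{lem:match}
For all large $\lambda$ there exist an elementary abelian $2$-group $H$
with $\log|H|=o(\lambda)$, elements $x_\gamma\in H$ indexed by a finite
set $\Gamma$, and for each $z\in H$ a family $\cM_z$ of at least
$\lambda/4$ pairwise disjoint $h$-subsets of $\Gamma$, such that:
\begin{enumerate}
\item[(a)] $|\Gamma|^h\leq e\,h!\,\lambda|H|$;
\item[(b)] $\sum_{\gamma\in I}x_\gamma=z$ for all $I\in\cM_z$;
\item[(c)] if $z'\neq z$, no member of $\cM_z$ is contained in the union
of the members of $\cM_{z'}$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Let $q$ be the power of $2$ with $q^4\leq\lambda<16q^4$, and let
$n=\lfloor\sqrt q\rfloor$. With $H_0$ as in Lemma~\ref{lem:leader}, put
$H_1=H_0^{nh}$ and $H=H_0^n\times H_1$. Then $\log|H|=O(q^3)$. A random
\emph{label} $\gamma$ consists of independent copies of $(x,\tau)$ in
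positions $1,\dots,n$, and an independent uniform element of $H_1$. It
determines an element $x_\gamma\in H$, and a \emph{time} $\tau$ in each
position. Let $\mu(\gamma)$ be its probability.

Define $M>0$ by $M^h=h!\,\lambda|H|$. Since $|H|=|H_1|^{1+1/h}$, we have
\[
M^{h-1}/|H_1|\leq h!\,\lambda\,|H_1|^{-1/h^2}=o(1).
\]
Select each possible label $\gamma$ independently with probability
$M\mu(\gamma)\leq M/|H_1|=o(1)$, and let $\Gamma$ be the set of selected
labels. By Markov's inequality, $|\Gamma|\leq(1+1/h)M$ with probability at
least $1/(h+1)$. In that case (a) holds.

Fix $z\in H$, with components $z_1,\dots,z_n$ in $H_0$. All estimates
below are uniform in $z$. Let $\cF$ be the family of $h$-sets of labels
that have sum $z$ and whose times in each position $j$ are distinct, with
minimum $\phi(z_j)$. The label attaining this minimum \emph{leads} in
position $j$. Call $w(I)$ the weight of $I$. By Lemma~\ref{lem:leader},
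the total weight $W$ of $\cF$ satisfies
\[
W\geq\frac{M^h}{h!}\cdot\frac{(1-O(1/q))^n}{|H|}=(1-o(1))\lambda .
\]
The $H_1$-component of a sum of independent random labels is uniform. So,
for each $I\in\cF$,
\begin{equation}\label{eq:codeg}
\sum_{J\in\cF,\ J\neq I,\ J\cap I\neq\emptyset}w(J\setminus I)
\leq2^hM^{h-1}/|H_1|=o(1).
\end{equation}

Choose a member of $\cF$ with probability proportional to its weight, and
order it at random. This amounts to conditioning $h$ independent labels on
a separate symmetric event in each position, and on an event in $H_1$. So
the leaders in the $n$ positions are independent and uniform among the $h$
labels. Call a member \emph{balanced} if each of its labels leads in at
least $n/(2h)$ positions. The balanced members have total weight
$(1-o(1))W$. Call $I,J\in\cF$ \emph{compatible} if they are disjoint and,
for all $\gamma\in I$ and $\gamma'\in J$, there is a position in which
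both $\gamma$ and $\gamma'$ lead. If $I$ is balanced, then
by~\eqref{eq:codeg} the members not compatible with $I$ have total weight
at most
\[
h^2(1-1/h)^{n/(2h)}\,W+o(1)=o(W/\lambda).
\]

Let $\cM_z$ be a maximal pairwise compatible family of balanced members of
$\cF$ contained in $\Gamma$. Consider any fixed pairwise compatible family
of $j\leq\lambda/4$ balanced members. The balanced members compatible with
all of them have weight $(1-o(1))W$, and use none of their labels. By
Janson's inequality and~\eqref{eq:codeg}, given that the fixed family is
selected, it is maximal with probability at most $e^{-(1-o(1))W}$. Summing
over such families gives
\[
\Pr\bigl[\,|\cM_z|\leq\lambda/4\,\bigr]\leq
e^{-(1-o(1))W}\sum_{j\leq W/2}\frac{W^j}{j!}
\leq e^{-(1-o(1))W}(2e)^{W/2}\leq e^{-W/10}.
\]
Since $\log|H|=o(\lambda)$, there is an outcome in which (a) holds and
every $\cM_z$ is large enough.

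Property (b) holds by definition. Two labels in different members of
$\cM_{z'}$ have the same time in some position, whereas two labels in one
member $I$ of $\cM_z$ never do. So if $I$ lies in the union of the members
of $\cM_{z'}$, then it is one of those members, and $z=z'$. This
proves~(c).
\end{IEEEproof}

\subsection{Covering a Finite Group}

From now on $h=2\ell$. A \emph{signed sum} of $h$ elements is obtained by
adding $\ell$ of them and subtracting the other $\ell$. Put
$\nu=\binom{h-1}{\ell-1}=h!/(2\,\ell!^2)$.

\begin{lemma}\label{lem:signs}
For every large prime $p$, there are at most $2p/\nu$ tuples in $\bF_p^h$
whose signed sums together cover $\bF_p$.
\end{lemma}
\begin{IEEEproof}
We use the argument of Szemer\'edi's cube lemma. Let $A\subseteq\bF_p$
have at least $\delta p$ elements, where $\delta>0$ is fixed. Since
$\sum_y|A\cap(A-y)|=|A|^2$, there is an element $y$, outside any
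prescribed set of size at most $3^h$, with
$|A\cap(A-y)|\geq\delta^2p/2$. Replace $A$ by this intersection and
repeat. We obtain $y_1,\dots,y_{h-1}$, none of which is a combination of
its predecessors with coefficients $0$ and $\pm1$. Take $y_0$ in the last
intersection. The sums $y_0+\sum_{i\in X}y_i$ with
$X\subseteq\{1,\dots,h-1\}$ are distinct and lie in the original set $A$.
The $\nu$ sums with $|X|=\ell-1$ are signed sums of the tuple
\[
\bigl(y_0+\tfrac12(y_1+\dots+y_{h-1}),\ \tfrac12y_1,\ \dots,\
\tfrac12y_{h-1}\bigr).
\]
So while at least $p/\nu$ elements are uncovered, one more tuple covers
$\nu$ new elements. We cover each remaining element $y$ by the tuple
$(y,0,\dots,0)$.
\end{IEEEproof}

\begin{theorem}\label{thm:group}
For every $\ell\geq1$ there exist a finite abelian group $G$ and
$b_1,\dots,b_s\in G$, with $s^{2\ell}\leq100\,\ell!^2\,|G|$, such that
every element of $G$ is a signed sum of $2\ell$ of the $b_i$ with distinct
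indices.
\end{theorem}
\begin{IEEEproof}
Let $p$ be a large prime, and apply Lemma~\ref{lem:match} with
$\lambda=16p/\nu$. Put $d=|H|$ and $V=\bF_p^{hd+1}$, and index the first
$d$ coordinates of $V$ by $H$. Let $Y_z$ be the hyperplane on which
coordinate $z$ vanishes. For $\gamma\in\Gamma$, let $V_\gamma$ be the
subspace of vectors that vanish in every coordinate $z$ for which $\gamma$
lies in a member of $\cM_z$. Property (c) shows that
$\sum_{\gamma\in I}V_\gamma=Y_z$ for all $I\in\cM_z$.

Independently for each $\gamma$, let $X_\gamma$ be the span of $d$
independent uniform vectors of $V_\gamma$. Call $I\in\cM_z$ \emph{good} if
$\sum_{\gamma\in I}X_\gamma=Y_z$. If $I$ is not good, then some non-zero
functional on $Y_z$ vanishes on all $hd$ of its random vectors. There are
fewer than $p^{hd}$ functionals that are non-zero on every $V_\gamma$ with
$\gamma\in I$, and each does so with probability $p^{-hd}$. Any other
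functional depends only on the first $d$ coordinates, so there are at most
$p^d$ of them. Each non-zero one is non-zero on some $V_\gamma$ with
$\gamma\in I$, and so vanishes on the random vectors with probability at
most $p^{-d}$. Counting functionals up to scalars, we see that $I$ fails
to be good with probability at most $2/(p-1)\leq1/16$.

The members of $\cM_z$ are disjoint, so their failures are independent. At
least half of them fail with probability at most
$2^{|\cM_z|}16^{-|\cM_z|/2}\leq2^{-\lambda/4}$. As $\log|H|=o(\lambda)$,
we may fix the $X_\gamma$ so that every $\cM_z$ has at least
$\lambda/8=2p/\nu$ good members.

We now define vectors $v_\gamma\in V$. For each $z$, assign the tuples of
Lemma~\ref{lem:signs} to different good members $I$ of $\cM_z$. Use the
entries of the tuple assigned to $I$ as the $z$-coordinates of the
$v_\gamma$ with $\gamma\in I$. By disjointness, no coordinate is defined
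twice. Set all other coordinates to zero.

Let $G=H\times V$, and let the $b_i$ be the elements
$(x_\gamma,v_\gamma+y)$, indexed by the pairs $\gamma\in\Gamma$,
$y\in X_\gamma$. Given $(z,v)\in G$, choose a good $I\in\cM_z$ and a
signed sum of its vectors $v_\gamma$ that agrees with $v$ in coordinate
$z$. The discrepancy lies in $Y_z$, so it is removed by a suitable choice
of the elements $y\in X_\gamma$. The $H$-component of the resulting signed
sum is $z$, because signs have no effect in $H$. Finally, by (a),
\[
s^h\leq|\Gamma|^hp^{hd}\leq e\,h!\,\lambda|G|/p=32e\,\ell!^2\,|G|,
\]
and $32e<100$.
\end{IEEEproof}

\subsection{Passing to the Grid}

The first step of the next proof is a blow-up of the kind used
in~\cite{BEL,Planks}.

\begin{lemma}\label{lem:grid}
For each $\ell\geq0$ there are positive constants $\beta$ and $c$, with
$\beta^2/c\geq1/(200\,\ell!^2)$, such that the following holds. For all
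large $m$ there exist an integer $g\sim\beta m^\ell$ and sets
$E,K\subseteq\bZ^2$ with $|E|\leq m$, $|K|\leq c$ and
\[
\{0,\dots,g-1\}^2\subseteq\Delta_\ell(E)+K .
\]
The points of $E\cup K$ have length $O(g)$, where the constant may depend
on $\ell$.
\end{lemma}
\begin{IEEEproof}
For $\ell=0$ take $g=\beta=c=1$ and $E=K=\{\vc 0\}$. Otherwise take $G$
and $b_1,\dots,b_s$ from Theorem~\ref{thm:group}. Let $p$ be the largest
prime not exceeding $m/s$, so that $p\sim m/s$. Let $E'$ consist of the
elements
\[
\bigl(b_i,\ y(1,i,\dots,i^{h-1})\bigr)\in G\times\bZ_p^h,\qquad
1\leq i\leq s,\quad y\in\bZ_p .
\]
For $p>s$, any $h$ of these Vandermonde vectors form a basis. Hence
$\Delta_\ell(E')=G\times\bZ_p^h$.

Write this group as $\prod_{j=1}^R\bZ_{n_j}$, where $R$ does not depend on
$m$ and the last $h$ factors are $\bZ_p$. Regard $E'$ as a subset of
$\prod_j[0,n_j)\subseteq\bZ^R$. Fix a positive integer $L$ with
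$(L+2\ell+1)^R\leq2L^R$, and put
\[
K'=\{(a_1n_1,\dots,a_Rn_R):a_j\in\bZ,\ -\ell\leq a_j\leq L+\ell\}.
\]
In $\bZ^R$, the $j$th coordinate of a point of $\Delta_\ell(E')$ is at
most $\ell n_j$ in absolute value. So $\Delta_\ell(E')+K'$ contains the
integer box $\prod_j[0,Ln_j)$.

Read the first $R-\ell$ coordinates as the digits of one integer, and the
last $\ell$ as the digits of another, using the mixed radices $Ln_j$. This
defines a homomorphism $\bZ^R\to\bZ^2$ that maps the box onto
$[0,g)\times[0,g')$, where $g=|G|p^\ell L^{R-\ell}$ and $g'=(Lp)^\ell$.
The ratio $g/g'$ is an integer that does not depend on $m$. Let $E$ be the
image of $E'$. Let $K$ be the union of the translates of the image of $K'$
by $(0,jg')$, for $0\leq j<g/g'$. The covering property and the bound on
lengths follow. With $c=2L^Rg/g'$ we have $|K|\leq c$ and
\[
\frac{g^2}{c}=\frac{|G|p^{2\ell}}2\sim\frac{|G|}{2s^{2\ell}}\,m^{2\ell}.
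\]
The bound on $\beta^2/c$ now follows from Theorem~\ref{thm:group}.
\end{IEEEproof}

\section{Complete $k$-Hop Coverage}\label{sec:complete}

We now dilate the sets of Lemma~\ref{lem:grid}, and move their points
slightly to make the differences distinct. Two hops from
Theorem~\ref{thm:two} fill the gaps and absorb the errors.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Let $\delta>0$ be small in terms of $\Omega$ and $\epsilon$. Fix a finite
set $Y\subseteq\Omega$ such that every point of $\Omega$ is within
$\ell_\infty$-distance $\delta/2$ of $Y$, and put $t=|Y|$. Neither
$\delta$ nor $t$ depends on $k$.

For $k=2$, apply Theorem~\ref{thm:two} with
$T=\{\lfloor\rho\vc y\rfloor:\vc y\in Y\}$ and $n=\lceil\delta\rho\rceil$.
This covers $\rho\Omega$ using $O(\sqrt\rho)$ dots. They all lie within
$\ell_\infty$-distance $(C_0+1)\delta\rho$ of $\frac12\rho\Omega$, which
gives the bound on the diameter.

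Let $k\geq3$, and let $u$ be a large integer. Apply Lemma~\ref{lem:grid}
with $\ell=k-3$ and with $(k-2)u$ in place of $m$, to obtain $E$, $K$ and
$g$. Put
\[
n=\Bigl\lfloor\frac{u^2}{2C(t)^2}\Bigr\rfloor,\qquad
f_1=\Bigl\lfloor\sqrt{\frac{u}{20t}}\Bigr\rfloor,\qquad
f_2=\Bigl\lfloor\sqrt{\frac{u}{20tc}}\Bigr\rfloor,
\]
and let
\[
F=g\{0,\dots,f_1-1\}^2\ \cup\ \bigl(K+gf_1Q(f_2)\bigr).
\]
Then $|F|\leq f_1^2+9cf_2^2\leq u/(2t)$. Every integer of absolute value
at most $f_1f_2$ has the form $f_1j-i$ with $|j|\leq f_2$ and
$0\leq i<f_1$. So $K+gQ(f_1f_2)\subseteq\Delta(F)$, and hence
\begin{equation}\label{eq:top}
Q(gf_1f_2)\subseteq\Delta_{k-3}(E)+\Delta(F).
\end{equation}
As $u\to\infty$, the number $\sigma=ngf_1f_2$ satisfies
\begin{equation}\label{eq:sigma}
\sigma\sim\frac{\beta\,(k-2)^{k-3}}{40\,t\,C(t)^2\sqrt c}\;u^k .
\end{equation}
Choose the least $u$ with $\sigma\geq\delta\rho$, so that
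$\sigma\sim\delta\rho$ as $\rho\to\infty$. With
$T=\{\lfloor\rho\vc y/4\rfloor:\vc y\in Y\}$, we have
$\rho\Omega\cap\bZ^2\subseteq4T+Q(\sigma)$.

Theorem~\ref{thm:two} gives a configuration $D_0$ of at most $u$ dots with
$2T+Q(2n)\subseteq\Delta_2(D_0)$. The set
\[
X=nE\ \cup\ (nF+T)\ \cup\ (nF-T)
\]
has at most $(k-1)u$ points. For each $\vc x\in X$ in turn, use
Lemma~\ref{lem:add}(i) to add to the configuration a dot in
$\vc x+Q(n/(2k))$. This is possible for large $u$, because the number of
candidates has order $u^4$ and at most $2(ku)^3$ are excluded. The result
$D$ is a $\DD(m)$ with $m\leq ku$.

Let $\vc z\in\rho\Omega\cap\bZ^2$. Write $\vc z=4\vc t+n\vc y+\vc y_0$,
with $\vc t\in T$, $\vc y\in Q(gf_1f_2)$ and $\vc y_0\in Q(n)$.
By~\eqref{eq:top}, $2\vc t+n\vc y\in\Delta_{k-2}(X)$. Replacing the
$2(k-2)$ points of $X$ in such a representation by the corresponding dots
changes its value by an element of $Q(n)$. What remains of $\vc z$ then
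lies in $2\vc t+Q(2n)\subseteq\Delta_2(D_0)$. So $\vc z\in\Delta_k(D)$.

We have $\sqrt c/\beta\leq15\,(k-3)!$, and
\[
\frac{k^k\,(k-3)!}{(k-2)^{k-3}}\leq e^2k^3(k-3)!\leq\tfrac92e^2\,k! .
\]
So~\eqref{eq:sigma} gives $(ku)^k\leq C\,k!\,\rho$ for large $\rho$, where
$C$ depends only on $\delta$ and $t$. Finally, $n=o(\rho)$, and
$nE\cup nF\subseteq Q(2\sigma)$ for large $u$. Every dot therefore lies
within $\ell_\infty$-distance $3\delta\rho$ of $\frac14\rho\Omega$, which
gives the bound on the diameter.
\end{IEEEproof}

Let $A(k,m)$ be the largest value of $|Q(n)|$ for which some $\DD(m)$ has
complete $k$-hop coverage of $Q(n)$. The upper bound below adapts the
positivity argument used by R\'edei and R\'enyi and by Leech~\cite{Leech}
for difference bases.

\begin{corollary}\label{cor:area}
There is an absolute constant $c_0>0$ such that, for every $k\geq2$ and
all sufficiently large $m$,
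\[
c_0\,\frac{m^{2k}}{k!^2}\leq A(k,m)\leq0.83\,\frac{m^{2k}}{k!^2}.
\]
\end{corollary}
\begin{IEEEproof}
For the lower bound, apply Theorem~\ref{thm:main} with $\Omega=[-1,1]^2$,
$\epsilon=1$ and $\rho=m^k/(C\,k!)$. Then add dots by
Lemma~\ref{lem:add}(i) until there are exactly $m$.

For the upper bound, let $D$ and $n$ attain $A(k,m)$. Let $N(\vc z)$ be
the number of $2k$-tuples of dots with
$\vc x_1+\dots+\vc x_k-\vc x_{k+1}-\dots-\vc x_{2k}=\vc z$. Only
$O(m^{2k-1})$ tuples repeat a dot. So $N(\vc z)\geq k!^2$ for all but
$O(m^{2k-1})$ points of $Q(n)$. For real $\omega$, we have
$\sum_{\vc z}N(\vc z)\cos\omega z_1=
|\sum_{(x,y)\in D}e^{i\omega x}|^{2k}\geq0$. Taking $\omega=3\pi/(2n)$, we
find that
\[
m^{2k}\geq\sum_{\vc z}N(\vc z)(1-\cos\omega z_1)\geq
\Bigl(1+\frac2{3\pi}-o(1)\Bigr)k!^2\,|Q(n)|-O(m^{2k-1}).
\]
Since $(1+2/(3\pi))^{-1}<0.83$, the corollary follows.
\end{IEEEproof}

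\section{Maximal $k$-Hop Coverage}\label{sec:maximal}

It is shown in~\cite{BEMP} that $D\subseteq\bZ^2$ is a distinct difference
configuration with maximal $k$-hop coverage if and only if it is a
$B_{2k}$ sequence. This means that different multisets of $2k$ dots have
different sums. The next theorem improves all the bounds on $r(k,m)$
quoted in the introduction. The upper bound uses a hexagonal period, in
the spirit of the constructions for $k=1$ in~\cite{BEMP1}. The lower bound
uses Erd\H{o}s--Tur\'an smoothing, as does~\cite{RS}.

\begin{theorem}\label{thm:max}
For fixed $k\geq2$, as $m\to\infty$,
\[
\frac{2-o(1)}{\sqrt{\pi k\min(k,3)}}\cdot\frac{m^k}{k!}\ \leq\ r(k,m)\
\leq\ \Bigl(\sqrt{\tfrac{8}{3\sqrt3}}+o(1)\Bigr)m^k .
\]
The constant in the upper bound is less than $1.241$.
\end{theorem}
\begin{IEEEproof}
Let $q$ be the least prime with $q\geq m$, and put
$n=q^{2k}-1\sim m^{2k}$. Bose and Chowla~\cite{BC} give a $B_{2k}$
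sequence of $q$ elements in $\bZ_n$. For an integer $a$, the homomorphism
$(x,y)\mapsto x-ay$ from $\bZ^2$ onto $\bZ_n$ has a kernel $\Lambda$ with
basis $\vc v=(a,1)$ and $(n,0)$. Take $a\sim(2n/\sqrt3)^{1/2}$. The
component of $(n,0)$ perpendicular to $\vc v$ has length
$n/|\vc v|\sim\frac{\sqrt3}2a$. Its component along $\vc v$ is
$\psi(a)\vc v$, where $\psi(a)=na/(a^2+1)$. Now $\psi(a+1)-\psi(a)$ tends
to the irrational number $-\sqrt3/2$, whose multiples are dense modulo
$1$. We may therefore choose $a$ so that the fractional part of $\psi(a)$
tends to $\frac12$. After scaling and rotation, $\Lambda$ then tends to
the hexagonal lattice, so its covering radius is $(1+o(1))a/\sqrt3$. Lift
$m$ terms of the sequence to points within this distance of the origin.
The lifts form a $B_{2k}$ sequence of diameter at most
$(2+o(1))a/\sqrt3$. This is the upper bound.

For the lower bound, let $D$ be a $B_{2k}$ sequence with $m$ dots and
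diameter $r$, and put $L=\lceil rm^{-1/4}\rceil=o(r)$. Let $S$ and $S'$ be
independent sums of $k$ independent uniform dots. Let $f$ be the density
of $S+U$, where $U$ is independent of $S$ and uniform in the real square
$[0,L]^2$. Then $\int f^2=\mathbb E\,\Phi(S-S')$, where
\[
\Phi(\vc z)=L^{-4}(L-|z_1|)_+(L-|z_2|)_+ .
\]
Note that $\Phi\leq L^{-2}$ and $\sum_{\vc z\in\bZ^2}\Phi(\vc z)=1$. The
two sums share a dot with probability at most $k^2/m$. If they share no
dot, then $S-S'$ determines both multisets of summands, by the $B_{2k}$
property. Hence
\begin{equation}\label{eq:energy}
\int f^2\leq\frac{k!^2}{m^{2k}}+\frac{k^2}{mL^2}
=\frac{k!^2}{m^{2k}}+o(r^{-2}).
\end{equation}

The support of $f$ has diameter at most $(k+o(1))r$. The isodiametric and
Cauchy--Schwarz inequalities give $\int f^2\geq(4-o(1))/(\pi k^2r^2)$.

Next, $D$ lies in a disc of radius $r/\sqrt3$, by Jung's theorem. So if
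$\vc c$ is the mean of $f$, then $v=\int|\vc x-\vc c|^2f$ is at most
$(k/3+o(1))r^2$. The function $w=(3v-|\vc x-\vc c|^2)_+$ satisfies
$\int fw\geq2v$ and $\int w^2=9\pi v^3$. By Cauchy--Schwarz,
\[
\int f^2\geq\frac4{9\pi v}\geq\frac{4-o(1)}{3\pi kr^2}.
\]
Comparing these two estimates with~\eqref{eq:energy} gives the lower
bound.
\end{IEEEproof}

\section{Conclusion and Open Problems}

We have determined the largest square or circle that a $\DD(m)$ can cover
completely in $k\geq2$ hops, for large $m$, up to a constant factor that
does not depend on $k$. We have not determined the constant itself.
Corollary~\ref{cor:area} shows that for squares it is smaller than
counting suggests. It would be interesting to know whether
$A(k,m)/m^{2k}$ has a limit, and whether the distinct difference condition
affects its value.

Our construction needs at least two hops, and we do not know whether
$A(1,m)$ has order $m^2$. For maximal coverage, the two bounds in
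Theorem~\ref{thm:max} still differ by a factor of order $\sqrt k\,k!$.
This reflects the corresponding gap for $B_{2k}$ sequences of integers.

\end{document}
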